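\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{The critical condition for weakly coupled wave systems with scale-invariant damping and mass and nonlinearities of power and derivative type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider arbitrary finite systems of wave equations with scale-invariant damping and mass, coupled through sums of terms $|u_j|^p$ and $|\partial_tu_j|^p$. To each system we attach a number $\Omega$, computed from a finite set of algebraic equations. In dimensions $n\le3$, without symmetry and for all powers $p>1$, small data give global solutions if $\Omega<0$. If $\Omega>0$, data with a suitable sign blow up at time $\eps^{-1/\Omega+o(1)}$. The same holds for $n\ge4$ when all powers exceed $(n-1)/2$. For the system $|\partial_tv|^p$, $|\partial_tu|^q$ of Palmieri and Tu we obtain the critical curve and two-sided lifespan estimates in every regime. The shift they conjectured is correct exactly when the discriminant lies in $[1,(n+2)^2]$, and the shorter lifespan at the cusp of the curve is lost when the two components decay by different mechanisms. The criterion also gives the threshold for combined nonlinearities with damping, and a new branch of the critical curve for systems of mixed type.
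\end{abstract}

\noindent\textbf{AMS Classification (2020)} Primary: 35L71, 35B33; Secondary: 35A01, 35B44, 35L52

\section{Introduction}

The starting point of this work is the weakly coupled system
\begin{equation}\label{PT}
\cL_1u=|\partial_tv|^p,\qquad \cL_2v=|\partial_tu|^q,\qquad x\in\R^n,\ t>0,
\end{equation}
with small, smooth, compactly supported data. Here $p,q>1$ and
\[
\cL_j\doteq\partial_t^2-\Delta+\frac{\mu_j}{1+t}\partial_t+\frac{\nu_j^2}{(1+t)^2},\qquad \delta_j\doteq(\mu_j-1)^2-4\nu_j^2 .
\]
We always assume $\mu_j,\nu_j^2,\delta_j\ge0$. We find the critical curve of \eqref{PT} as a case of a criterion valid for all systems
\begin{equation}\label{sys}
\begin{cases}
\cL_iu_i=F_i\doteq\displaystyle\sum_{(i,j,k,p)\in\cE}|\partial_t^ku_j|^p, & x\in\R^n,\ t>0,\\
u_i(0,x)=\eps f_i(x),\quad \partial_tu_i(0,x)=\eps g_i(x), & i=1,\dots,N .
\end{cases}
\end{equation}
The finite set $\cE$ lists the nonlinear terms. A quadruple $(i,j,k,p)$, with $k\in\{0,1\}$ and $p>1$, means that $|\partial_t^ku_j|^p$ occurs in the $i$-th equation.

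We recall first the case without lower order terms. For $\Box u=|\partial_tu|^p$, where $\Box=\partial_t^2-\Delta$, blow-up occurs up to the \emph{Glassey exponent} $p_{\rm Gla}(n)=1+\frac2{n-1}$ \cite{Zhou}. Above it, global existence was proved for $n=2,3$ in \cite{HT,Tz}, and for radial data with $p<\frac n{n-2}$ in \cite{HWY12}. For the corresponding system, set
\[
\Lambda(n,p,q)\doteq\frac{p+1}{pq-1}-\frac{n-1}2 .
\]
Blow-up occurs when $\max\{\Lambda(n,p,q),\Lambda(n,q,p)\}\ge0$ \cite{Deng,ISW}. The converse was proved for radial data in three dimensions in \cite{KKS}. Recently Dai, Liu and Wang \cite{DLW} obtained it, with sharp lifespans, for radial data when $n\ge3$ and $p,q<\frac n{n-2}$.

Palmieri and Tu \cite{PT} proved blow-up for \eqref{PT} when
\begin{equation}\label{conj}
\max\{\Lambda(n+\sigma_1,p,q),\Lambda(n+\sigma_2,q,p)\}\ge0,\qquad \sigma_j\doteq\mu_j+\big(1-\sqrt{\delta_j}\,\big)_+ .
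\end{equation}
They conjectured that equality in \eqref{conj} gives the critical curve, and left the existence part open. In the massless case, Hamouda and Hamza \cite{HH22} enlarged the blow-up region by replacing $\sigma_j$ with $\mu_j$. Some global existence results for the single equation are in \cite{FH}, but we know of no matching result in the literature for the damped system.

Other instances of \eqref{sys} have been studied one at a time, each with its own critical condition. For $|u|^p$, shifts of the Strauss exponent $p_{\rm Str}(n)$ and of the Fujita exponent compete; see the introduction of \cite{PT}. The sum $|\partial_tu|^p+|u|^q$ has an additional blow-up region \cite{HZ,HWY16}, whose damped version was found in \cite{HH21}. Systems of mixed type are treated in \cite{HY,ISW}. For undamped systems, K\'ad\'ar \cite{Kad} proposed to explain such conditions by comparing decay rates at null and at timelike infinity, and confirmed this for some systems. Our criterion is of that kind, and we prove both directions of it for the whole class \eqref{sys}.

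\section{Main results}

The data $f_j,g_j\in C_c^\infty(\R^n)$ are real and supported in $\{|x|\le R\}$, with $R\ge1$. A \emph{solution} on $[0,T)$ is a weak solution in $C([0,T);H^1)\cap C^1([0,T);L^2)$, supported in $\{|x|\le t+R\}$, such that $u_j$ and $\partial_tu_j$ are bounded on compact time intervals. It is unique by the energy inequality. The \emph{lifespan} $T(\eps)$ is the supremum of such $T$.

We assume that every $u_j$ occurs in some nonlinear term. This is no restriction, since a component that does not can be found afterwards from a linear equation.

Each component carries two pairs of numbers. The first depends only on the operator:
\[
m_j\doteq\frac{n-1+\mu_j}2,\qquad \kappa_j\doteq n+\zeta_j^-,\qquad\text{where}\quad\zeta_j^\pm\doteq\frac{\mu_j-1\pm\sqrt{\delta_j}}2 .
\]
These are the linear decay rates near the light cone and inside it. The second pair $(c_j,a_j)$ depends only on the nonlinearity. It is defined by
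\begin{equation}\label{bell}
a_j=\max_{(i,j,k,p)\in\cE}\Big(\frac{a_i+2}p-k\Big),\qquad
c_j=\max_{(i,j,k,p)\in\cE}\frac{\max\{a_i,c_i\}+1}p ,
\end{equation}
where the maxima run over the terms that contain $u_j$. Since all $p>1$, the right-hand sides define a contraction of $\R^{2N}$ in the maximum norm, so \eqref{bell} has exactly one solution. We set
\[
\Omega\doteq\max_j\max\{c_j-m_j,\ a_j-\kappa_j\}.
\]
For existence we assume
\begin{equation}\label{reg}
p>\tfrac{n-1}2\quad\text{for every power $p$ in the system,}
\end{equation}
which is automatic when $n\le3$. For blow-up we assume, for all $j$,
\begin{equation}\label{sign}
f_j\ge0,\qquad g_j+\zeta_j^+f_j\ge0,\qquad g_j+\zeta_j^+f_j\not\equiv0 .
\end{equation}

\begin{theorem}\label{T1}
Let $n\ge1$. The following statements hold for \eqref{sys} when $\eps>0$ is small enough.
\begin{enumerate}
\item[(i)] Assume \eqref{reg}. If $\Omega<0$, then $T(\eps)=\infty$. If $\Omega\ge0$ and $\theta>\Omega$ is fixed, then $T(\eps)\ge\eps^{-1/\theta}$.
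\item[(ii)] Assume \eqref{sign}. If $\Omega>0$, then $T(\eps)\le C\eps^{-1/\Omega}$.
\end{enumerate}
\end{theorem}

\begin{remark}
As a check, take $\Box u=|u|^p$. Then $a=\frac2{p-1}$ and $c=\frac{p+1}{p(p-1)}$, and the equation $c=m=\frac{n-1}2$ is the one that defines $p_{\rm Str}(n)$. For $\Box u=|\partial_tu|^p$ we have $c=a+1=\frac1{p-1}$, and $c=m$ gives $p_{\rm Gla}(n)$.
\end{remark}

For \eqref{PT} we also settle the case $\Omega=0$ and remove the loss in the lifespan. Put
\[
\sigma_j^*\doteq\mu_j-\big(\sqrt{\delta_j}-n-2\big)_+,\qquad \Lambda_1\doteq\Lambda(n+\sigma_1^*,p,q),\qquad\Lambda_2\doteq\Lambda(n+\sigma_2^*,q,p).
\]

\begin{theorem}\label{T2}
For the system \eqref{PT} one has $\Omega=\max\{\Lambda_1,\Lambda_2\}$. Assume \eqref{reg} and let $\eps$ be small. If $\Omega<0$, the solution is global. If $\Omega\ge0$ and \eqref{sign} holds, then
\[
\begin{aligned}
T(\eps)&\simeq\eps^{-1/\Omega} &&\text{if }\Omega>0,\\
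\log T(\eps)&\simeq\eps^{-\frac{pq-1}{\max\{p,q\}+1}} &&\text{if }\Lambda_1=\Lambda_2=0\text{ and }\big(\sqrt{\delta_1}-n-2\big)\big(\sqrt{\delta_2}-n-2\big)\ge0,\\
\log T(\eps)&\simeq\eps^{-(pq-1)} &&\text{in all other cases with }\Omega=0 .
\end{aligned}
\]
The lower bounds do not require \eqref{sign}, and the upper bounds do not require \eqref{reg}.
\end{theorem}

\begin{remark}
We have $\sigma_j^*=\sigma_j$ exactly when $1\le\delta_j\le(n+2)^2$. Thus, under \eqref{reg}, the conjecture of \cite{PT} is true when both discriminants lie in this interval. Outside it the conjectured shift is too large. In the massless case $\sigma_j^*=\min\{\mu_j,n+3\}$.
\end{remark}

\begin{remark}
In \cite{PT,ISW,DLW} the lifespan estimate at the cusp $\Lambda_1=\Lambda_2=0$ is shorter than on the rest of the curve. Theorem \ref{T2} shows that this requires both components to be critical in the same region, near the cone or inside it. It fails, for instance, for $n=3$, $\nu_1=\nu_2=0$, $\mu_1=5$, $\mu_2=7$ and $(p,q)=(\frac98,\frac{10}7)$.
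\end{remark}

The proofs run as follows. For existence, we cut the forward cone into dyadic boxes and estimate the influence of each box on every other one. Powers close to $1$ allow only slightly more than $3/2$ derivatives, so this estimate must lose none. The problem then reduces to finding a supersolution of a positive discrete system. For blow-up, we attach two increasing functionals to each component. The equations \eqref{bell} give universal upper bounds for them, while the data give lower bounds.

\section{Proof of Theorem \ref{T1}}

From now on we write $t$ in place of $1+t$. The data are then given at $t=1$ and the coefficients are $\mu_j/t$, $\nu_j^2/t^2$. We set
\[
r=|x|,\qquad \bar t=t+R,\qquad\rho=\bar t-r,\qquad L=\partial_t+\partial_r,\qquad\underline L=\partial_t-\partial_r .
\]
Solutions are supported in $\{\rho\ge1\}$. Implicit constants may depend on the system, on $R$ and on $f_j,g_j$, but never on $\eps$.

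\subsection{Dyadic boxes}

The letters $\tau,\lambda$ denote numbers in $\{1,2,4,\dots\}$. The \emph{boxes} are
\begin{align*}
Q(\tau,\lambda)&=\{\tau/2<t<2\tau,\ \lambda/2<\rho<2\lambda\}\qquad\text{for }\lambda\le\tau/8,\\
Q(\tau,\tau)&=\{\max\{1,\tau/2\}<t<2\tau,\ \rho>\tau/16\}.
\end{align*}
On boxes of the first kind $r\simeq\tau$, and we use the coordinates $(t/\tau,\rho/\lambda,x/r)$. On boxes of the second kind we use $(t/\tau,x/\tau)$. In these coordinates the boxes and their time slices $Q_t$ are uniformly Lipschitz domains of unit size. We denote by $H^s(Q)$ and $H^s(Q_t)$ the Sobolev spaces in these coordinates, while $L^2$ norms always refer to the original variables. We fix a partition of unity $(\chi_Q)$ on $\{t\ge1,\rho\ge1\}$ subordinate to the boxes, with uniformly bounded derivatives in these coordinates.

Let $\Gamma$ range over Klainerman's vector fields
\[
S=\bar t\partial_t+x\cdot\nabla,\qquad \bar t\partial_j+x_j\partial_t,\qquad x_i\partial_j-x_j\partial_i .
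\]
With $B=\bar t\partial_r+r\partial_t$ we have $S+B=(\bar t+r)L$ and $S-B=\rho\underline L$. Hence on each box the fields $\Gamma$ and the coordinate derivatives are combinations of one another with uniformly smooth coefficients. The same formulas express $\lambda\partial_t$ in this way. For integers $l\ge0$ it follows that
\begin{equation}\label{norms}
\begin{aligned}
\|h\|_{H^l(Q)}&\simeq(\tau^n\lambda)^{-1/2}\sum_{|I|\le l}\|\Gamma^Ih\|_{L^2(Q)},\\
\|h(t)\|_{H^l(Q_t)}&\lesssim(\tau^{n-1}\lambda)^{-1/2}\sum_{|I|\le l}\|\Gamma^Ih(t)\|_{L^2(Q_t)} .
\end{aligned}
\end{equation}
By \eqref{reg} we can fix $s$ with $\frac n2<s<p+\frac12$ for all powers $p$. When $n\le3$ we take $\frac32<s<2$. We put
\[
\|h\|_Q\doteq\|h\|_{H^s(Q)}+\|h\|_{L^\infty(Q)} .
\]

\subsection{Estimates for the linear problem}

Here we drop the index $j$. Let $\mathcal SF$ be the solution of $\cL u=F$ with zero data at $t=1$. If $\delta>0$, set
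\[
\gamma\doteq m-\kappa=\frac{\sqrt\delta-n}2 .
\]
If $\delta=0$, let $\gamma\in(-\frac n2,0)$ be as close to $-\frac n2$ as we wish.

\begin{proposition}\label{Plin}
Let $Q=Q(\tau,\lambda)$, $Q'=Q(\tau',\lambda')$ and $u=\mathcal S(\chi_{Q'}h)$. Then $u=0$ on $Q$ unless $\tau'\lesssim\tau$ and $\lambda'\lesssim\lambda$. In that case
\[
\|u\|_Q+\lambda\|\partial_tu\|_Q\lesssim K\,\|h\|_{H^s(Q')},\qquad K\doteq\Big(\frac{\tau'}\tau\Big)^m\tau'\lambda'\max\Big\{1,\frac\lambda{\tau'}\Big\}^\gamma .
\]
\end{proposition}

\begin{proof}
The first claim follows from finite speed of propagation, since $t$ and $\rho$ do not decrease along future causal curves. For the second, it suffices to prove, for smooth $h$, all integers $l\ge0$ and all $t$, that
\begin{equation}\label{goal}
\sum_{|I|\le l}\Big(\|\Gamma^Iu(t)\|_{L^2(Q_t)}+\lambda\|\Gamma^I\partial_tu(t)\|_{L^2(Q_t)}\Big)\lesssim(\tau^{n-1}\lambda)^{1/2}K\|h\|_{H^l(Q')} .
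\end{equation}
Indeed, by \eqref{norms} the maps $h\mapsto u$ and $h\mapsto\lambda\partial_tu$ then have norm $\lesssim K$ from $H^l(Q')$ to $H^l(Q)$, and to each $H^l(Q_t)$. Interpolation replaces $l$ by $s$, and $H^s(Q_t)\subset L^\infty$ because $s>\frac n2$.

Let $A$ be a large constant depending on $R$. We distinguish three cases.

\smallskip
\emph{Case 1: $\lambda>A\tau'$.} Let $(b,y)$ be the source point and
\[
Z=\frac{(t-b)^2-|x-y|^2}{4tb} .
\]
After Pfaff's transformation, the one-dimensional representation formula of \cite{Pal} (see \cite[Proposition 3.1]{PT}) says that for $n=1$ the kernel of $\mathcal S$ is $(b/t)^{\mu/2}G_1(Z)$. Here
\[
G_1(Z)=\tfrac12\,\mathsf F\Big(\tfrac{1-\sqrt\delta}2,\tfrac{1+\sqrt\delta}2;1;-Z\Big)\quad\text{for }Z\ge0,\qquad G_1(Z)=0\quad\text{for }Z<0,
\]
and $\mathsf F$ is the Gauss hypergeometric function. Its exponents at infinity are $(\pm\sqrt\delta-1)/2$. Hence $|G_1^{(i)}(Z)|\lesssim(1+Z)^{\gamma+\frac{n-1}2-i}$ for $Z>0$ and $i\ge0$.

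In dimension $n$ the kernel is the radial distribution whose integral over $n-1$ of the space variables is the one-dimensional kernel. It therefore equals
\[
(b/t)^{\mu/2}(4\pi tb)^{-\frac{n-1}2}G_n(Z),\qquad G_n=\partial_Z^{(n-1)/2}G_1 ,
\]
with the Riemann--Liouville derivative. For even $n$ and $Z>0$ this means
\[
G_n(Z)=\pi^{-1/2}\partial_Z^{n/2}\Big[Z^{1/2}\int_0^1(1-\vartheta)^{-1/2}G_1(\vartheta Z)\dd\vartheta\Big].
\]
Since $\gamma+\frac{n-1}2>-1$, in every dimension we get $|G_n^{(i)}(Z)|\lesssim Z^{\gamma-i}$ for $Z\ge1$.

For $(t,x)\in Q$ and $(b,y)\in Q'$ we have $t-b-|x-y|\simeq\lambda$ and $t-b+|x-y|\simeq\tau$. So $Z\simeq\lambda/\tau'$, and $Z\ge1$ if $A$ is large. Moreover, $4tbZ$ is the sum of $\bar t^2-r^2$ and an affine function of $(\bar t,x)$. The $\Gamma$-derivatives of the first are $O(\tau\lambda)$ and those of the second are $O(\tau\tau')$. Hence $|\Gamma^IZ|\lesssim Z$. Finally $\iint|\chi_{Q'}h|\lesssim\tau'^n\lambda'\|h\|_{H^0(Q')}$. Therefore, for every $I$,
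\[
|\Gamma^Iu|\lesssim\Big(\frac{\tau'}\tau\Big)^{\mu/2}(\tau\tau')^{-\frac{n-1}2}\Big(\frac\lambda{\tau'}\Big)^\gamma\tau'^n\lambda'\|h\|_{H^0(Q')}=K\|h\|_{H^0(Q')}\quad\text{on }Q .
\]
This gives \eqref{goal}.

\smallskip
\emph{Preparation for $\lambda\le A\tau'$.} The function $w=t^{\mu/2}u$ solves $\Box w+\frac{1-\delta}{4t^2}w=t^{\mu/2}\chi_{Q'}h$. Commuting with $\Gamma^I$, we find that the vector $W=(\Gamma^Iw)_{|I|\le l}$ satisfies
\[
|\Box W|\le G+Ct^{-2}|W|,\qquad\|G\|_{L^2}\lesssim\tau'^{\mu/2}(\tau'^n\lambda')^{1/2}\|h\|_{H^l(Q')},
\]
with $G\ge0$ supported in $\overline{Q'}$. Thus \eqref{goal} follows from
\begin{equation}\label{near}
\|\partial W(t)\|_{L^2(Q_t)}+\lambda^{-1}\|W(t)\|_{L^2(Q_t)}\lesssim(\tau'\lambda'/\lambda)^{1/2}\|G\|_{L^2}.
\end{equation}

For a function $z$ vanishing where $\rho\le0$, integration in $r$ gives, at each time,
\begin{equation}\label{poinc}
\|z\|_{L^2(\rho\le\rho_0)}\le\rho_0\|\partial_rz\|_{L^2(\rho\le\rho_0)} .
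\end{equation}
The set $D=\{\rho\le(2+R)A\tau'\}$ contains $Q$ and is a domain of determinacy. Suppose that $|\Box z|\le H+Ct^{-2}|z|$, and let $t_0=\max\{1,\tau'/2\}$. By \eqref{poinc}, the potential term contributes $C\tau't^{-2}\|\partial z\|_{L^2(D_t)}$ to the energy inequality in $D$. Since $\int_{t_0}^\infty\tau't^{-2}\dd t\le2$, Gronwall's lemma yields
\begin{equation}\label{energy}
\|\partial z(t)\|_{L^2(D_t)}\lesssim\|\partial z(t_0)\|_{L^2}+\int_{t_0}^t\|H(t')\|_{L^2}\dd t' .
\end{equation}

\smallskip
\emph{Case 2: $\lambda\le A\tau'$ and $\lambda\le64A\lambda'$.} Apply \eqref{energy} to $z=W$, and note that $\int\|G\|_{L^2_x}\dd t\lesssim\tau'^{1/2}\|G\|_{L^2}$. The initial term vanishes unless $t_0=1$. If $t_0=1$, the equation expresses $\partial W(1)$ through derivatives of $\chi_{Q'}h$ of order at most $l-1$. By the trace theorem it is $O(\|h\|_{H^l(Q')})$, which is the bound we use for $\|G\|_{L^2}$. Together with \eqref{poinc}, this gives \eqref{goal}.

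\smallskip
\emph{Case 3: $64A\lambda'<\lambda\le A\tau'$.} Let $\lambda_0=\lambda/(32A)$, so that $2\lambda'<\lambda_0\le\tau'/32$. In the region $\{\rho\le2\lambda_0,\ t\ge t_0\}$ we have $r\simeq t$. There $\phi=r^{(n-1)/2}W$ satisfies
\[
|\underline LL\phi-r^{-2}\Delta_\omega\phi|\le r^{\frac{n-1}2}G+Cr^{-2}|\phi|,
\]
where $\Delta_\omega$ is the Laplacian on the unit sphere. We use the multiplier $r^2L$ of Dafermos and Rodnianski \cite{DR}. After integration over the sphere,
\[
2r^2L\phi\cdot(\underline LL\phi-r^{-2}\Delta_\omega\phi)\quad\text{becomes}\quad\underline L(r^2|L\phi|^2)+2r|L\phi|^2+L|\nabla_\omega\phi|^2 .
\]
In the coordinates $(t,\rho,\omega)$ one has $L=\partial_t$ and $\underline L=\partial_t+2\partial_\rho$. Fix $t_1>t_0$ and set
\[
\mathcal F(\rho)=\int_{t_0}^{t_1}\!\!\int r^2|L\phi|^2\dd\omega\dd t,\qquad g(\rho)^2=\iint r^{n-1}G^2\dd\omega\dd t .
\]
Since $\phi$ vanishes at $t_0$, we have $\|\phi(t,\rho)\|_{L^2_\omega}^2\lesssim\mathcal F(\rho)/\tau'$, and hence $\iint r^{-2}|\phi|^2\dd\omega\dd t\lesssim\mathcal F(\rho)/\tau'^2$. Integrate the identity over $\{t_0\le t\le t_1,\ \rho\le\rho_0\}$ and drop the nonnegative terms. This gives
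\[
\mathcal F(\rho_0)\l\le C\int_0^{\rho_0}\Big(\tau'g\,\mathcal F^{1/2}+\frac{\mathcal F}{\tau'}\Big)\dd\rho\qquad\text{for }\rho_0\le2\lambda_0 .
\]
Now $\int g\dd\rho\lesssim\lambda'^{1/2}\|G\|_{L^2}$. So Gronwall's lemma gives $\mathcal F\lesssim\tau'^2\lambda'\|G\|_{L^2}^2$ on $[0,2\lambda_0]$, uniformly in $t_1$.

Let $\psi$ be smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Put $z=\psi(\rho/\lambda_0)W$. Then $z=W$ on $Q$, the cutoff vanishes on the support of $G$, and
\[
\Box z=\psi\,\Box W+H_0,\qquad H_0=2\lambda_0^{-1}\psi'(\rho/\lambda_0)\,r^{-\frac{n-1}2}L\phi .
\]
By the Cauchy--Schwarz inequality,
\[
\int_{t_0}^{t_1}\|H_0\|_{L^2}\dd t\lesssim\tau'^{-1/2}\lambda_0^{-1}\Big(\int_{\lambda_0}^{2\lambda_0}\mathcal F\dd\rho\Big)^{1/2}\lesssim(\tau'\lambda'/\lambda)^{1/2}\|G\|_{L^2}.
\]
Now \eqref{energy} and \eqref{poinc}, applied to $z$, give \eqref{near}.
\end{proof}

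Let $u^{\rm lin}$ be the solution of $\cL u=0$ with data $(\eps f,\eps g)$. We can write it as $\eps u^0-\eps\mathcal S(\cL u^0)$, where $u^0$ is $f+(t-1)g$ cut off smoothly to $t<2$. Proposition \ref{Plin} with $\tau'\le2$ gives
\begin{equation}\label{hom}
\|u^{\rm lin}\|_Q+\lambda\|\partial_tu^{\rm lin}\|_Q\lesssim\eps\tau^{-m}\lambda^\gamma .
\end{equation}

\subsection{Estimate for the nonlinear terms}

\begin{lemma}\label{Lcomp}
Let $p>1$ and $0<s<p+\frac12$. For real $h\in H^s(\R^d)\cap L^\infty(\R^d)$,
\[
\big\||h|^p\big\|_{H^s}\lesssim\big(\|h\|_{H^s}+\|h\|_{L^\infty}\big)^p .
\]
\end{lemma}

By homogeneity, the lemma says that $h\mapsto|h|^p$ is bounded on bounded subsets of $H^s\cap L^\infty$. This is a known theorem, see Kateb \cite{Kat}; the case $p=1$ goes back to \cite{BM}. We include a proof in the only range needed for $n\le3$.

\begin{proof}[Proof for $\frac32<s<2$]
We show that $\||h|^p\|_{H^s}\lesssim\|h\|_{H^s}$ when $|h|\le1$. The square of the $H^s(\R^d)$ norm is equivalent to the sum, over the coordinate directions, of the integrated squares of the one-dimensional norms. So we may take $d=1$, and then $h\in C^1$.

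Put $\sigma=s-1$ and $P(y)=p|y|^{p-1}\operatorname{sgn}y$. Since $(|h|^p)'=P(h)h'$ and $P(h)$ is bounded, it suffices to estimate
\[
\mathcal J=\iint|h'(x)|^2\,\frac{|P(h(x+z))-P(h(x))|^2}{|z|^{1+2\sigma}}\dd z\dd x .
\]
Fix $\sigma<\beta<\min\{1,p-\frac12\}$. Let $o(y,\eta)$ be the oscillation of $P$ on $[y-\eta,y+\eta]\cap[-1,1]$. We have $o(y,\eta)\lesssim\eta(|y|+\eta)^{\min\{p,2\}-2}$, and hence
\begin{equation}\label{osc}
\int_{-1}^1o(y,\eta)^2\dd y\lesssim\eta^{2\beta}.
\end{equation}

Take $x_0$ with $b\doteq|h'(x_0)|>0$. Let $d_0$ be the largest number such that $|h'-h'(x_0)|\le b/2$ on $[x_0-d_0,x_0+d_0]$. On this interval $h$ is monotone, and $bd_0\le2$ because $|h|\le1$. Consider the part of $\mathcal J$ where $x\in I=(x_0-d_0/2,x_0+d_0/2)$.

The range $|z|>d_0/2$ contributes $O(b^2d_0^{1-2\sigma})$. In the range $|z|\le d_0/2$ we substitute $y=h(x)$ and use \eqref{osc} with $\eta=2b|z|$. The contribution is at most a constant times
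\[
b\int_{|z|\le d_0}\frac{(b|z|)^{2\beta}}{|z|^{1+2\sigma}}\dd z\simeq b^2d_0^{1-2\sigma}(bd_0)^{2\beta-1}\lesssim b^2d_0^{1-2\sigma}.
\]
By the maximality of $d_0$, the oscillation of $h'$ on $[x-2d_0,x+2d_0]$ is at least $b/2$ for each $x\in I$. Thus
\[
b^2d_0^{1-2\sigma}\lesssim\int_I\mathcal D(x)\dd x,\qquad\mathcal D(x)\doteq\int_0^\infty\Big(\operatorname*{osc}_{[x-\eta,x+\eta]}h'\Big)^2\frac{\mathrm d\eta}{\eta^{1+2\sigma}} .
\]
Any compact subset of $\{h'\ne0\}$ is covered by finitely many such intervals $I$, with overlap at most two. Hence $\mathcal J\lesssim\int\mathcal D$.

Finally, let $\frac12<\sigma'<\sigma$. Morrey's inequality bounds the squared oscillation of $h'$ on $[x-\eta,x+\eta]$ by
\[
C\eta^{2\sigma'-1}\iint_{[x-\eta,x+\eta]^2}\frac{|h'(y)-h'(y')|^2}{|y-y'|^{1+2\sigma'}}\dd y\dd y' .
\]
Integrating in $x$ and then in $\eta$, we get $\int\mathcal D\lesssim\|h'\|_{H^\sigma}^2$.
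\end{proof}

We apply the lemma in local charts, after using Stein's extension operator, which is bounded on both $H^s$ and $L^\infty$. This gives, uniformly in $Q$,
\begin{equation}\label{comp}
\big\||h|^p\big\|_{H^s(Q)}\lesssim\|h\|_Q^p .
\end{equation}

\subsection{Comparison argument}

In what follows $\lambda_*\doteq\min\{\lambda,\tau'\}$, and $T$ is a dyadic number or $\infty$.

\begin{proposition}\label{Pcomp}
Let $U_j(\tau,\lambda)>0$ be defined for $\lambda\le\tau\le T$, and suppose that it changes at most by a factor $D_0$ when one argument is doubled. There is a constant $C_0$, depending only on $D_0$, the system and $R,f_j,g_j$, with the following property. If
\begin{equation}\label{frame}
\begin{split}
U_i(\tau,\lambda)\ge C_0\bigg[\eps\tau^{-m_i}\lambda^{\gamma_i}+\sum_{\tau'\le\tau}&\Big(\frac{\tau'}\tau\Big)^{m_i}\max\Big\{1,\frac\lambda{\tau'}\Big\}^{\gamma_i}\\
&\times\sum_{(i,j,k,p)\in\cE}\ \sum_{\lambda'\le\lambda_*}\tau'\lambda'\big(\lambda'^{-k}U_j(\tau',\lambda')\big)^p\bigg]
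\end{split}
\end{equation}
for all $i$ and all $\lambda\le\tau\le T$, then \eqref{sys} has a solution on $[1,T)$.
\end{proposition}

\begin{proof}
Let $u^{(0)}=0$ and
\[
u_i^{(l+1)}=u_i^{\rm lin}+\sum_{Q':\,\tau'\le T}\mathcal S_i\big(\chi_{Q'}F_i(u^{(l)})\big).
\]
We claim that $\|\partial_t^ku_j^{(l)}\|_{Q(\tau,\lambda)}\le\lambda^{-k}U_j(\tau,\lambda)$ for $k=0,1$ and $\tau\le T$. This follows by induction from \eqref{hom}, \eqref{comp}, Proposition \ref{Plin} and \eqref{frame}. Proposition \ref{Plin} produces a sum over $\tau'\lesssim\tau$ and $\lambda'\lesssim\lambda$. By the doubling hypothesis, that sum is at most a constant times the one in \eqref{frame}.

Thus $u^{(l)}$ and $\partial_tu^{(l)}$ are bounded on bounded subintervals of $[1,T)$, uniformly in $l$, and are supported in $\{\rho\ge1\}$. The nonlinearities are Lipschitz on bounded sets. So the energy inequality for $u^{(l+1)}-u^{(l)}$ shows that the iterates converge in $C(H^1)\cap C^1(L^2)$ on such intervals. The cutoffs sum to $1$ for $t\le T$, and the limit is therefore a solution.
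\end{proof}

All our choices of $U_j$ will be sums of monomials in $\tau,\lambda$, or of powers of such sums. Hence $D_0$ and $C_0$ will not depend on their coefficients.

\begin{proof}[Proof of Theorem \ref{T1}(i)]
Fix $\theta>\Omega$. If $\delta_j=0$, we choose $\gamma_j$ close enough to $-\frac n2$. Then, for all $j$,
\begin{equation}\label{slack}
m_j+\theta-c_j>0,\qquad m_j-\gamma_j+\theta-a_j>0 .
\end{equation}
We take
\[
U_j=2C_0\eps\,\tau^\theta w_j,\qquad w_j(\tau,\lambda)=(\lambda/\tau)^{c_j}\lambda^{-a_j}.
\]
By \eqref{slack}, $\tau^{-m_i}\lambda^{\gamma_i}=(\lambda/\tau)^{m_i}\lambda^{\gamma_i-m_i}\le\tau^\theta w_i$. So the data contribute at most $U_i/2$ to the right-hand side of \eqref{frame}.

Let $(i,j,k,p)\in\cE$ and $b_i=\max\{a_i,c_i\}$. By \eqref{bell}, $pc_j\ge b_i+1$ and $p(a_j+k)\ge a_i+2$. Hence, for $\lambda'\le\lambda_*$,
\[
\tau'\lambda'\big(\lambda'^{-k}w_j(\tau',\lambda')\big)^p\le\tau'^{-b_i}\lambda'^{\,b_i-a_i}\le\tau'^{-b_i}\lambda_*^{\,b_i-a_i}\le w_i(\tau',\lambda_*).
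\]
There are at most $\log_2(2\tau')$ values of $\lambda'$. The sum in \eqref{frame} is therefore at most
\[
2C_0\eps\,\eta\sum_{\tau'\le\tau}\Big(\frac{\tau'}\tau\Big)^{m_i}\max\Big\{1,\frac\lambda{\tau'}\Big\}^{\gamma_i}\tau'^\theta w_i(\tau',\lambda_*),\qquad\eta\doteq\sup_{\tau'\le T}\sum_{\cE}(2C_0\eps\tau'^\theta)^{p-1}\log_2(2\tau').
\]
The summand is a power of $\tau'$ on each of the ranges $\tau'\le\lambda$ and $\tau'\ge\lambda$, and the two exponents are the positive numbers in \eqref{slack}. So the sum is at most a constant times its last term, which is $\tau^\theta w_i(\tau,\lambda)$. Thus \eqref{frame} holds as soon as $\eta$ is small.

If $\Omega<0$, we choose $\theta\in(\Omega,0)$ and $T=\infty$. If $\Omega\ge0$ and $\theta_1>\Omega$ is given, we choose $\theta\in(\Omega,\theta_1)$ and a dyadic $T\in[2\eps^{-1/\theta_1},4\eps^{-1/\theta_1}]$. In both cases $\eta\to0$ as $\eps\to0$.
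\end{proof}

\subsection{Blow-up}\label{Sblow}

Let $(u_j)$ be a solution on $[1,T)$ with data satisfying \eqref{sign}. We first define two functionals for one component and omit its index. The first uses the test function of Yordanov and Zhang \cite{YZ} with a Bessel factor, as in \cite{HH21,HH22}. The use of cutoffs follows \cite{ISW}.

\subsubsection*{The functional near the cone}

Let $\varphi(x)=\int_{\mathbb S^{n-1}}e^{x\cdot\omega}\dd\omega$. Then $\Delta\varphi=\varphi$ and $\varphi\simeq(1+r)^{-\frac{n-1}2}e^r$. Let
\[
\Psi=t^{-\frac{n-1}2}e^{-t}\varphi,\qquad \xi(t)=t^{\frac{\mu+1}2}\mathsf K_{\sqrt\delta/2}(t),
\]
where $\mathsf K$ is the modified Bessel function of the second kind. On $\{\rho\ge1\}$ we have
\begin{equation}\label{Psi}
\xi\varphi\simeq t^m\Psi,\qquad\Psi\lesssim t^{1-n},\qquad\int_{\rho\ge1}\Psi\dd x\lesssim1 .
\end{equation}
The function $\xi$ solves $\xi''-(\mu\xi/t)'+\nu^2\xi/t^2=\xi$. Moreover,
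\[
\beta\doteq\frac\mu t-\frac{\xi'}\xi=\frac{\zeta^+}t+\frac{\mathsf K_{\sqrt\delta/2-1}(t)}{\mathsf K_{\sqrt\delta/2}(t)}>\frac{\zeta^+}t,\qquad\lim_{t\to\infty}\beta=1 .
\]
Put $z(t)=\int u\varphi\dd x$ and $H=\xi(z'+\beta z)$. The equation and \eqref{sign} give
\begin{equation}\label{H}
H'=\xi\int F\varphi\dd x\ge0,\qquad H(1)\simeq\eps .
\end{equation}

The function $Y=\xi z$ solves $Y'+(2\beta-\mu/t)Y=H$, and $|Y(1)|\lesssim H(1)$. The coefficient tends to $2$ and $H$ is nondecreasing. Hence $Y\le(\frac12+o(1))H$ as $t\to\infty$, where $o(1)$ does not depend on $\eps$ or on the solution. So there is $t_*$, independent of $\eps$, such that
\begin{equation}\label{ut}
\xi\int\partial_tu\,\varphi\dd x=H-\beta Y\ge H/3\qquad\text{for }t\ge t_* .
\end{equation}

Fix a nonzero $\chi_0\in C_c^\infty((1,2))$ with $0\le\chi_0\le1$, and an integer $\ell$ with $(\ell-2)p\ge\ell$ for all powers $p$. For $t_*\le\tau<T/2$ we write
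\[
\chi=\chi_0(t/\tau),\qquad\av h=\tau^{-1}\int h\chi^{\ell-1}\dd t .
\]
Then, for $k=0,1$,
\begin{equation}\label{Hb}
\av H\lesssim\tau^{m-1}\iint|\partial_t^ku|\,\Psi\chi^{\ell-2}\dd x\dd t .
\end{equation}
For $k=1$ this follows from \eqref{ut}. For $k=0$, integrate $H=Y'+(2\beta-\mu/t)Y$ by parts.

\subsubsection*{The functional inside the cone}

Let
\[
M=t^{1+\zeta^-}\int\Big(\partial_tu+\frac{\zeta^+}tu\Big)\dd x .
\]
Since $\zeta^++\zeta^-=\mu-1$ and $\zeta^+\zeta^-=\nu^2$, we have
\begin{equation}\label{M}
M'=t^{1+\zeta^-}\int F\dd x\ge0,\qquad M(1)\simeq\eps .
\end{equation}
We claim that, for $k=0,1$,
\begin{equation}\label{Mb}
\av M\lesssim\tau^{\zeta^-+k-1}\iint|\partial_t^ku|\,\chi^{\ell-2}\dd x\dd t .
\end{equation}
For $k=0$ this is an integration by parts.

For $k=1$ we must remove the undifferentiated term from $M$. Choose a solution $\Phi\le0$ of $-\Phi''+\nu^2\Phi=\zeta^+$ on $\R$. If $\zeta^+\ge0$, take $\Phi(y)=\zeta^+(1-\cosh\nu y)/\nu^2$, to be read as $-\zeta^+y^2/2$ when $\nu=0$. If $\zeta^+<0$, then $\nu\ne0$ and we take $\Phi=\zeta^+/\nu^2$. Test the equation with $\Theta=t^{2+\zeta^-}\chi^{\ell-1}\Phi(x_1/t)\le0$. This gives
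\[
\iint\zeta^+t^{\zeta^-}u\,\chi^{\ell-1}=\iint F\Theta+\iint\partial_tu\Big(\partial_t\Theta-\frac\mu t\Theta\Big)\le C\tau^{1+\zeta^-}\iint|\partial_tu|\chi^{\ell-2},
\]
which proves \eqref{Mb}.

\begin{proof}[Proof of Theorem \ref{T1}(ii)]
Define
\[
x_j=\tau^{c_j-m_j}\av{H_j},\qquad y_j=\tau^{a_j-\kappa_j}\av{M_j},
\]
and let $(i,j,k,p)\in\cE$. H\"older's inequality, with \eqref{Psi}, \eqref{Hb} and \eqref{Mb}, gives
\[
\iint|\partial_t^ku_j|^p\Psi\chi^\ell\gtrsim\tau^{1-pc_j}x_j^p,\qquad\iint|\partial_t^ku_j|^p\chi^\ell\gtrsim\tau^{n+1-p(a_j+k)}y_j^p .
\]
We insert these bounds in \eqref{H} and \eqref{M}, using also $\Psi\lesssim\tau^{1-n}$. We obtain
\begin{equation}\label{inc}
\begin{aligned}
\int H_i'\chi^\ell\dd t&\gtrsim\tau^{m_i+1-pc_j}x_j^p,\\
\int M_i'\chi^\ell\dd t&\gtrsim\tau^{\kappa_i+1-pc_j}x_j^p+\tau^{\kappa_i+2-p(a_j+k)}y_j^p .
\end{aligned}
\end{equation}
Integrating by parts, we see that the left-hand sides are $O(\av{H_i})$ and $O(\av{M_i})$. Therefore
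\begin{equation}\label{chain}
x_i\gtrsim\tau^{c_i+1-pc_j}x_j^p,\qquad y_i\gtrsim\tau^{a_i+1-pc_j}x_j^p,\qquad y_i\gtrsim\tau^{a_i+2-p(a_j+k)}y_j^p .
\end{equation}

Let $X$ be the largest of the numbers $x_j,y_j$. Choose a term of $\cE$ that attains the corresponding maximum in \eqref{bell}. Then one of the inequalities \eqref{chain} has $X^p$ on the right and no power of $\tau$. Hence $X^p\lesssim X$, that is,
\begin{equation}\label{univ}
x_j+y_j\lesssim1\qquad\text{for all $j$ and all }t_*\le\tau<T/2 .
\end{equation}
On the other hand $H_j,M_j\gtrsim\eps$, so $X\gtrsim\eps\tau^\Omega$. If $\Omega>0$, it follows that $T\lesssim\eps^{-1/\Omega}$.
\end{proof}

\section{Proof of Theorem \ref{T2}}

\subsection{Iteration frame}

Write $(u_1,u_2)=(u,v)$, $(p_1,p_2)=(p,q)$ and
\[
\alpha_1=\frac{p+1}{pq-1},\qquad\alpha_2=\frac{q+1}{pq-1}.
\]
Throughout this section $\{i,j\}=\{1,2\}$, so that $p_i\alpha_j=\alpha_i+1$. The solution of \eqref{bell} is $c_i=a_i+1=\alpha_i$. We also have
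\[
\min\{m_i,\kappa_i+1\}=m_i-(\gamma_i-1)_+=\frac{n+\sigma_i^*-1}2 .
\]
Hence $\Lambda_i=\max\{c_i-m_i,a_i-\kappa_i\}$ and $\Omega=\max\{\Lambda_1,\Lambda_2\}$. Note that $\gamma_i-1$ has the sign of $\sqrt{\delta_i}-n-2$. Theorem \ref{T1} already gives global existence for $\Omega<0$ and the upper bound for $\Omega>0$.

For the lower bounds we substitute $U_i=\lambda\tau^{-\alpha_i}X_i$ in \eqref{frame}. The condition becomes
\begin{equation}\label{frame2}
X_i(\tau,\lambda)\ge\mathcal R_i\doteq C_0\bigg[\eps k_i(1)+\sum_{\tau'\le\tau}k_i(\tau')\sum_{\lambda'\le\lambda_*}\frac{\lambda'}{\lambda_*}X_j(\tau',\lambda')^{p_i}\bigg],
\end{equation}
where
\[
k_i(\tau')=\Big(\frac\tau{\tau'}\Big)^{\alpha_i-m_i}\max\Big\{1,\frac\lambda{\tau'}\Big\}^{\gamma_i-1}\le\Big(\frac\tau{\tau'}\Big)^{\Lambda_i}.
\]
The weights $\lambda'/\lambda_*$ have sum at most $2$. Let $J=\log_2(2T)$ be the number of dyadic times. Below, $C$ does not depend on the coefficients $A,B,D,\eta$ that we choose.

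\subsection{Subcritical case}

Let $\Omega>0$ and take $X_1=X_2=A\eps\tau^\Omega$. The sum over $\tau'$ is geometric, so
\[
\mathcal R_i\le C\eps\tau^\Omega+C(A\eps\tau^\Omega)^{p_i}.
\]
With $A=2C$, condition \eqref{frame2} holds as long as $\eps T^\Omega$ is below a small constant. Thus $T(\eps)\gtrsim\eps^{-1/\Omega}$.

\subsection{Critical case}

Let $\Omega=0$. By symmetry we may assume $\Lambda_1=0$. For the present system the powers of $\tau$ vanish in the first and third inequalities of \eqref{chain}, so
\[
x_i\gtrsim x_j^{p_i},\qquad y_i\gtrsim y_j^{p_i}.
\]

Suppose first that $c_1=m_1$. Then $x_1=\av{H_1}\gtrsim H_1(\tau)$. By \eqref{inc} and \eqref{univ}, for $t_*\le\tau<T/2$,
\[
H_1(2\tau)-H_1(\tau)\gtrsim x_2^p\gtrsim x_1^{pq}\gtrsim H_1(\tau)^{pq},\qquad\eps\lesssim H_1(\tau)\lesssim1 .
\]
So $H_1$ passes from a level $h\lesssim1$ to $2h$ in $O(h^{1-pq})$ dyadic steps. Summing over dyadic levels $h\gtrsim\eps$ gives
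\begin{equation}\label{upcrit}
\log T(\eps)\lesssim\eps^{-(pq-1)} .
\end{equation}
If $c_1<m_1$, then $a_1=\kappa_1$, and the same argument applies to $M_1,y_1,y_2$. Thus \eqref{upcrit} holds whenever $\Omega=0$.

\subsubsection*{Case $\Lambda_1=0>\Lambda_2$}

Take $X_1=A\eps$ and $X_2=B\big(\eps\tau^{\Lambda_2}+(A\eps)^q\big)$. Then
\[
\mathcal R_1\le C\eps+CB^p\big(\eps^p+J(A\eps)^{pq}\big),\qquad\mathcal R_2\le C\big(\eps\tau^{\Lambda_2}+(A\eps)^q\big).
\]
With $A=2C$ and $B=C$, condition \eqref{frame2} holds when $\eps$ and $J\eps^{pq-1}$ are small. This matches \eqref{upcrit}.

\subsubsection*{Case $\Lambda_1=\Lambda_2=0$ and $(\gamma_1-1)(\gamma_2-1)\ge0$}

For the lower bound take $X_i=\eta J^{-\alpha_i}$. Then $\mathcal R_i\le C\eps+C\eta^{p_i}J^{-\alpha_i}$. For a small fixed $\eta$, condition \eqref{frame2} holds when $\eps J^{\max\{\alpha_1,\alpha_2\}}$ is small. This is the required estimate.

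For the upper bound, note that either $c_i=m_i$ for both $i$, or $a_i=\kappa_i$ for both $i$. Let $Z_i=H_i$ in the first case and $Z_i=M_i$ in the second. By \eqref{inc} and \eqref{univ},
\[
Z_i(2\tau)-Z_i(\tau)\gtrsim Z_j(\tau)^{p_i},\qquad\eps\lesssim Z_i(\tau)\lesssim1 .
\]
Suppose that $Z_1\ge h$ at some time. After $l$ dyadic steps $Z_2\gtrsim lh^q$, and after $l$ more steps $Z_1\gtrsim l^{p+1}h^{pq}$. So $Z_1$ reaches $2h$ within $O(h^{-1/\alpha_1})$ steps. Summing over dyadic levels gives $\log T(\eps)\lesssim\eps^{-1/\alpha_1}$. By symmetry, the same holds with $\alpha_2$. The smaller of these two bounds is the one claimed.

\subsubsection*{Case $\Lambda_1=\Lambda_2=0$ and $(\gamma_1-1)(\gamma_2-1)<0$}

By symmetry we may assume $\gamma_1<1<\gamma_2$. Then $\alpha_1=m_1$ and $\alpha_2-m_2=1-\gamma_2$. Fix $0<\sigma<\min\{1-\gamma_1,\gamma_2-1,\frac1{pq}\}$. We have
\[
k_1(\tau')\le\min\Big\{1,\frac{\tau'}\lambda\Big\}^\sigma,\qquad k_2(\tau')\le\Big(\frac{\max\{\tau',\lambda\}}\tau\Big)^\sigma .
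\]
So the first component accumulates its source over the times $\tau'\ge\lambda$, and the second over the times $\tau'\le\lambda$. To use this we take
\[
X_1=Y(\lambda)\doteq A\eps\lambda^{-\sigma}+B\eps^p,\qquad X_2=A\eps(\lambda/\tau)^\sigma+D\,Y(\lambda)^q .
\]
The function $\lambda^\sigma Y(\lambda)$ is nondecreasing. Consequently
\[
\sum_{\lambda'\le\lambda_*}\frac{\lambda'}{\lambda_*}Y(\lambda')^b\le C\,Y(\lambda_*)^b\quad\text{for }0<b\le pq,\qquad k_1(\tau')Y(\lambda_*)\le Y(\lambda).
\]
We also have $\sum_{\tau'}k_1(\tau')(\lambda_*/\tau')^{p\sigma}\le C$. Hence
\[
\mathcal R_1\le C\eps\lambda^{-\sigma}+C(A\eps)^p+CJD^p\,Y(1)^{pq-1}Y(\lambda).
\]
In $\mathcal R_2$ we split the sum at $\tau'=\lambda$ and obtain
\[
\mathcal R_2\le C\,Y(\lambda)^q+C(\lambda/\tau)^\sigma\big(\eps+(A\eps)^q+JB^q\eps^{pq}\big).
\]
Choose $A=D=2C$ and $B=2CA^p$. Then \eqref{frame2} holds when $\eps$ and $J\eps^{pq-1}$ are small. Thus $\log T(\eps)\gtrsim\eps^{-(pq-1)}$, which matches \eqref{upcrit}. This completes the proof of Theorem \ref{T2}.\qed

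\section{Final remarks and open problems}

We compare Theorem \ref{T1} with earlier work on two other models.

\emph{Combined nonlinearity.} For $\cL u=|\partial_tu|^p+|u|^q$, the equations \eqref{bell} give
\[
a=\max\Big\{\frac{2-p}{p-1},\frac2{q-1}\Big\},\qquad c=\max\Big\{\frac1{p-1},\frac{q+1}{q(q-1)},\frac{q+1}{p(q-1)}\Big\}.
\]
For $n=2,3$, small solutions are therefore global if
\begin{gather*}
p>p_{\rm Gla}(n+\mu),\qquad q>p_{\rm Str}(n+\mu),\qquad(q-1)\big((n+\mu-1)p-2\big)>4,\\
p>1+\frac1{\kappa+1},\qquad q>1+\frac2\kappa .
\end{gather*}
Blow-up occurs if one of these inequalities is strictly reversed. The third one is the curve of \cite{HH21}. It is thus sharp wherever the other four conditions hold.

\emph{Systems of mixed type.} For $\cL_1u=|v|^q$, $\cL_2v=|\partial_tu|^p$ we find
\[
a_1+1=\frac{2q+1}{pq-1},\qquad a_2=\frac{p+2}{pq-1},\qquad c_1=\frac{q+1+\frac1p}{pq-1},\qquad c_2=\frac{p+1+\frac1{pq}}{pq-1}.
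\]
To check \eqref{bell}, note that $a_1<c_1$ and $c_2<a_2$. Without lower order terms $\kappa_j=2m_j=n-1$, while $a_j<2c_j$. So for $n=2,3$ the critical curve of the undamped system is
\[
\frac{\max\big\{q+1+\frac1p,\ p+1+\frac1{pq}\big\}}{pq-1}=\frac{n-1}2 .
\]
The first branch is that of \cite{HY}. The blow-up region of \cite{ISW} has the smaller quantity $2+\frac1q$ in place of the second entry. For example, when $n=3$, $p=4$ and $q=\frac32$, blow-up occurs outside that region.

Three questions are not settled here. The first is the case $\Omega=0$ for a general system \eqref{sys}. Both behaviours occur there: Theorem \ref{T2} gives blow-up, while part of the critical set for the undamped combined nonlinearity has global solutions \cite{HWY16}. The second is existence for $n\ge4$ when some power is at most $\frac{n-1}2$, because Lemma \ref{Lcomp} then no longer reaches $s>\frac n2$. The third is the case $\delta_j<0$, where the test functions of Subsection \ref{Sblow} may change sign.

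\end{document}
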